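\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[a4paper, total={6.8in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BST}{\mathrm{BST}}
\newcommand{\Sort}{\mathrm{Sort}}

\title{The Limits of Instance Optimality\\ for Self-Adjusting Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozma and Saranurak asked whether a self-adjusting heap can be \emph{instance-optimal}, and proposed the smooth heap as a candidate. The evidence comes from a duality with binary search trees that applies only when the heap is used for sorting. We study the question for unrestricted sequences of operations, and show that there the answer is negative: no online heap that links adjacent roots is within a factor $o(\lg n)$ of both the pairing heap and the smooth heap on all inputs. This holds even if the heap is randomized, has unlimited memory, and compares keys for free.

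We then determine, nearly tightly, how much optimality remains possible among heaps that use stable links. On sequences of $m$ operations of which $d$ are key decreases, every online heap has competitive ratio $\Omega(\lg d)$, and the smooth heap has competitive ratio $O(\lg(d+2)\lg\lg m)$. In particular, the smooth heap is $O(\lg\lg m)$-competitive on every mix of insertions, melds and minimum deletions. If Greedy BST is dynamically optimal, the factor $\lg\lg m$ disappears, and the smooth heap has the best possible ratio for every $d$. Finally, stability is essential: with classical links, some permutations can be sorted in linear time although every stable heap needs $\Omega(n\lg n)$.
\end{abstract}

\section{Introduction}

A heap maintains items with keys under insertion, melding, key decrease, and deletion of the item of minimum key. A \emph{self-adjusting} heap does this with no balance information. It keeps a list of heap-ordered trees and combines neighboring trees by \emph{links}. The best-known example is the pairing heap~\cite{FSST}. The smooth heap~\cite{KS} and the slim heap~\cite{HKST} are more recent. Their amortized efficiency was analyzed by Hartmann, Kozma, Sinnamon and Tarjan~\cite{HKST} and settled by Sinnamon and Tarjan~\cite{STtight,STeff}.

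\subparagraph*{Instance optimality.}
The larger hope for a self-adjusting structure is that it is optimal on each input separately, up to a constant factor, among all structures of its kind. For search trees this is the dynamic optimality conjecture~\cite{ST85}. Kozma and Saranurak~\cite[Question~1]{KS} raised the same question for heaps. They introduced \emph{stable} links, which preserve the left-to-right order of the items. They showed that in \emph{sorting mode} ($n$ insertions, then $n$ minimum deletions) stable heaps obey the lower bounds for binary search trees (BSTs), and that the smooth heap is dual to Greedy BST. Guo, Pettie, Skora and Wan~\cite{GPSW} recently proved that Greedy BST is $2^{O(\sqrt{\lg\lg n})}$-competitive, and Lewenstein~\cite{Lew} improved this to $O(\lg\lg n)$. The smooth heap therefore sorts within a factor $O(\lg\lg n)$ of the best stable heap.

The duality does not apply once insertions and deletions are mixed, or melds or key decreases are used. Both \cite{KS} and \cite{HKST} leave adaptivity on such sequences as an open direction. To our knowledge, neither a sublogarithmic competitive ratio nor a superconstant lower bound was known for them.

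\subparagraph*{Results.}
We show that there is no best self-adjusting heap (Theorem~\ref{thm:nobest}). The obstacle is not an unreasonably strong offline competitor. No online heap can keep up with just two heaps in actual use, the pairing heap and the smooth heap. The gap is $\Omega(\lg n)$, the largest possible. Search trees behave differently: under mild conditions, two online BST algorithms can be combined into one that is as good as both~\cite{DILO}.

The cause is that a key decrease moves a whole subtree, and the contents of that subtree were chosen earlier. We quantify this effect for stable heaps. With $d$ key decreases, a factor $\Omega(\lg d)$ is unavoidable, however long the sequence (Theorem~\ref{thm:lower}). The smooth heap loses no more than this, apart from the factor that Greedy BST loses as a search tree (Theorem~\ref{thm:upper}). The proof extends the connection with search trees to all the operations: it breaks an arbitrary execution into $O(d+1)$ sorting problems. Last, we show that no such connection holds for the classical, one-sided links of pairing heaps and slim heaps, even in sorting mode (Theorem~\ref{thm:onesided}). Whether it extends beyond stable heaps was also asked in~\cite{KS}.

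We do not settle whether the smooth heap is $O(1)$-competitive with stable heaps in sorting mode. Our results show that this conjecture becomes false if one admits either key decreases or one-sided links.

\subparagraph*{Related work.}
The closest negative result is that of Munro, Peng, Wild and Zhang~\cite{MPWZ}, who separate online from offline \emph{tournament} heaps under key modifications. Their model differs from the linking model considered here. Counting the possible executions of a heap, as we do, goes back to the lower bounds of Fredman~\cite{Fredman} and of Iacono and \"Ozkan~\cite{IO}. The potential in Section~\ref{sec:potential} is a weighted form of the one in~\cite{HKST}. Padding an input so that a fixed algorithm reproduces a given execution, as in Section~\ref{sec:embed}, is in the spirit of the simulation embeddings of Levy and Tarjan~\cite{LT}.

\section{Heaps and their competitors}

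\subsection{Operations and cost}

A heap is a list of \emph{roots} of ordered, heap-ordered trees. Keys are distinct. A \emph{link} takes two adjacent roots and makes the one of larger key, the \emph{loser}, a child of the other, the \emph{winner}. It is a \emph{left} or a \emph{right} link according to the side of the winner on which the loser stood. A \emph{one-sided} link makes the loser the leftmost child. A \emph{stable} link makes it the leftmost child if the link is a left link, and the rightmost child otherwise. The operations are:
\begin{itemize}
\item \emph{make-heap} and \emph{find-min}, which change no tree.
\item \emph{insert}, which appends a one-node tree to the root list.
\item \emph{meld}, which catenates two root lists.
\item \emph{decrease-key}, which lowers the key of an item $x$. If $x$ is not a root, it is \emph{cut} from its parent and appended, with its subtree, to the root list.
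\item \emph{delete-min}, which replaces the root of minimum key by its list of children. The roots must then be linked until at most one remains.
\end{itemize}

An algorithm chooses the links, and may do additional links at any time. The \emph{cost} of an execution is the number of operations plus the number of links. A \emph{linking algorithm} may make each loser either the leftmost or the rightmost child, as it pleases. A \emph{stable} algorithm uses only stable links, and a \emph{one-sided} algorithm only one-sided links. An algorithm is \emph{online} if its choices do not depend on future operations. It may inspect all present keys, use random bits, and compute without limit. We write $\OPT(\sigma)$ for the least cost of a stable execution of the sequence $\sigma$, starting with no heaps.

To \emph{treapify} a list of roots is to link them into their Cartesian tree: the root of minimum key wins one link with the treapified list on its left and one with the treapified list on its right, when these are nonempty. Thus each root wins at most one left and one right link. A root larger than both its neighbors wins no link and loses to the larger neighbor. More generally, a sublist whose two neighbors are smaller than all its members is treapified on its own and wins no other link.

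We use the one-tree versions of the three named heaps~\cite{FSST,STeff}. These link the two roots that result from an \emph{insert}, \emph{meld} or cut at once. In a \emph{delete-min}, the \emph{smooth heap} treapifies with stable links and the \emph{slim heap} treapifies with one-sided links. The \emph{pairing heap} uses one-sided links. It links the first root with the second, the third with the fourth, and so on, and then repeatedly links the last two roots.

\subsection{Competitive ratios}

Figure~\ref{fig:summary} summarizes the following four theorems. We denote by $\lg$ the base-two logarithm.

\begin{theorem}\label{thm:nobest}
For every sufficiently large $n$ there are two sequences $\sigma_a,\sigma_b$ of $\Theta(n)$ operations with these properties. The pairing heap has cost $O(n)$ on $\sigma_a$. The smooth heap and the slim heap have cost $O(n)$ on $\sigma_b$. Every online linking algorithm has expected cost $\Omega(n\lg n)$ on at least one of the two.
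\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $d$ and every $m\ge d$ there are two sequences of $\Theta(m)$ operations, each with at most $d$ key decreases and with $\OPT=O(m)$, such that every online stable algorithm has expected cost $\Omega(m\lg d)$ on at least one of them.
\end{theorem}

\begin{theorem}\label{thm:upper}
On any sequence $\sigma$ of $m\ge4$ operations, $d$ of which are key decreases, the smooth heap has cost
\[
O\bigl((\OPT(\sigma)+m\lg(d+2))\lg\lg m\bigr).
\]
If Greedy BST is $O(1)$-competitive, the bound holds without the factor $\lg\lg m$.
\end{theorem}

\begin{theorem}\label{thm:onesided}
For infinitely many $n$ there is a permutation of $n$ keys that a one-sided algorithm sorts at cost $O(n)$, and that every stable algorithm, even an offline one, sorts at cost $\Omega(n\lg n)$.
\end{theorem}

\begin{figure}[h]
\begin{center}
\begin{tabular}{|l|l||c|c|}
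\hline
Sequences & Competitor & Smooth heap & Any online stable heap\\
\hline\hline
sorting mode & stable & $O(\lg\lg m)$ \cite{KS,Lew} & \\
no key decreases & stable & $O(\lg\lg m)$ & \\
$d\ge2$ key decreases & stable & $O(\lg d\,\lg\lg m)$ & $\Omega(\lg d)$\\
all & stable & $\Theta(\lg m)$ & $\Omega(\lg m)$\\
sorting mode & one-sided & $\Theta(\lg m)$ & $\Omega(\lg m)$\\
\hline
\end{tabular}
\end{center}
\caption{Competitive ratios on sequences of $m$ operations. The first row and the $O(\lg m)$ upper bounds were known.}
\label{fig:summary}
\end{figure}

\subsection{Terminology and known results}\label{sec:terms}

In a stable execution the items of a heap have a \emph{symmetric order}. A tree lists the subtrees that its root acquired by left links, then the root, then the subtrees acquired by right links. A heap lists its trees from left to right. Every subtree is an interval of this order. Links and deletions preserve the order, and a cut moves an interval to the right end.

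The \emph{tournament} of a tree is the binary tree whose leaves are its items, in symmetric order, and whose internal nodes are its links. A link joins the tournaments of the two trees it combines. Deleting the root $x$ destroys exactly the ancestors of the leaf $x$. The \emph{restriction} of a tournament to a set of items is obtained by discarding the other leaves and suppressing nodes left with fewer than two children.

Let $\pi$ be a list of $N$ distinct keys. Let $\Sort(\pi)$ be the number of links done by treapifying $\pi$, and then repeatedly deleting the root and treapifying its children, always with stable links. Let $\BST(\pi)\ge N$ be the least cost for an offline BST on the positions $1,\dots,N$ to access them in order of increasing key. In the BST model, rearranging a connected set of $k$ nodes that contains the root costs $O(k)$.

We use three published results. First, $\Sort(\pi)$ is at most a constant times the cost of Greedy BST on a permutation obtained from $\pi$ by inversion and reversal~\cite{KS}. Second, inversion and reversal change the optimal BST cost by at most a constant factor~\cite{DHIKP}. Third, on $N$ keys Greedy BST costs at most $O(N)$ plus $O(\lg\lg N)$ times the optimum~\cite{Lew}. Together they give
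\begin{equation}\label{eq:rho}
\Sort(\pi)\le\rho(N)\,\BST(\pi)
\end{equation}
for a nondecreasing function $\rho\ge1$ with $\rho(N)=O(\lg\lg N)$. If Greedy BST is $O(1)$-competitive, $\rho$ can be taken to be constant. Only Theorem~\ref{thm:upper} depends on~\eqref{eq:rho}.

\section{No heap is best}\label{sec:nobest}

In this section we prove Theorem~\ref{thm:nobest}. The input contains \emph{passengers}, whose keys never change, and \emph{carriers}, whose keys are decreased. A passenger linked below the proper carrier is moved to its place in sorted order for free. The heap must attach the passengers before it learns which carriers are the proper ones.

\subsection{The two sequences}

Let $\pi$ be a permutation of $\{1,\dots,K\}$, to be chosen later, with $K=n$. The passenger $y_i$ has key $\pi(i)$. The carriers $b_i$, $a_i$ and $e_i$ have keys $\pi(i)-0.2$, $\pi(i)-0.4$ and $\pi(i)-0.6$. Two further items $z$ and $s$ have keys $-4K$ and $-3K$. The \emph{proper} carrier of index $i$ is $a_i$ in $\sigma_a$ and $b_i$ in $\sigma_b$. Each sequence has three phases.
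\begin{enumerate}
\item Insert $z$, $s$, and then $a_i,y_i,b_i,e_i$ for $i=1,\dots,K$. Do one \emph{delete-min}.
\item Decrease the key of each proper carrier by $0.1$, going from the largest to the smallest. Then decrease the keys of the other $2K$ carriers, in order of insertion, to $-1,-2,\dots,-2K$.
\item Do \emph{delete-min} until the heap is empty.
\end{enumerate}
Phase 1 is the same in both sequences. It ends with a single tree, whose root is $s$.

\begin{lemma}\label{lem:easy}
For every $\pi$, the pairing heap has cost $O(K)$ on $\sigma_a$, and the smooth and slim heaps have cost $O(K)$ on $\sigma_b$.
\end{lemma}

\begin{proof}
The first two phases cost $O(K)$. When $z$ is deleted, the root list of the pairing heap is $e_K,b_K,y_K,a_K,\dots,e_1,b_1,y_1,a_1,s$, so $y_i$ becomes a leaf child of $a_i$. In the other two heaps $y_i$ is larger than both its neighbors, and becomes a leaf child of the larger one, $b_i$. In each case every passenger is a child of its proper carrier.

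After Phase 2 the children of $s$ are therefore the $3K$ carriers, in sorted order (increasing for one-sided links, decreasing for stable links). Call them $c_1<\dots<c_{3K}$. Each $c_j$ has at most one child, a leaf whose key comes next after that of $c_j$.

Deleting $s$ costs $O(K)$. In the smooth and slim heaps it makes $c_{j+1}$ a child of $c_j$ for every $j$. When $c_j$ is deleted, its passenger, if any, wins a link with $c_{j+1}$ and is deleted next. In the pairing heap, the children of $c_j$ for odd $j$ become $c_{j+2}$, $c_{j+1}$ and its passenger, in this order, as far as these exist. Deleting $c_j$, $c_{j+1}$ and their passengers takes at most three links and leaves the subtree of $c_{j+2}$ unchanged. So each later deletion costs $O(1)$.
\end{proof}

\subsection{The lower bound}

The links done on a list of $k$ roots can be described by $O(k)$ bits. They form a bracketing of the list, and two more bits per link give the winner and the position of the loser. Hence the tree $F$ at the end of Phase 1, with its nodes labeled by the names of the items, belongs to a family of $2^{O(K)}$ trees that does not depend on $\pi$.

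Fix $F$. The \emph{holder} of a passenger is its nearest ancestor in $F$ that is a carrier or $s$. A carrier or $s$, together with the passengers it holds, is a connected part of $F$ that we call a \emph{clump}. Phase 2 cuts exactly the edges of $F$ between different clumps. During this phase every root is $s$ or a carrier that has already been cut, so no link done in the phase is undone in it. Thus the forest $F'$ at the end of Phase 2 is obtained by listing the clumps, first that of $s$ and then the others in the order of their cuts, and doing some links on this list.

Call a passenger \emph{misplaced} if its holder is not its proper carrier. Each passenger is misplaced for at least one of the two sequences. So for one of them, denoted $\sigma(F)$, at least $K/2$ passengers are misplaced.

Draw an arc from $i$ to $j$ if $y_i$ and $y_j$ are misplaced for $\sigma(F)$ and $y_i$ is held by the proper carrier of index $j$. This graph has no loops and has out-degrees at most one, so it is $3$-colorable. A largest color class is a set $S$ of at least $K/6$ indices such that
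\begin{equation}\label{eq:S}
\text{no passenger with index in $S$ is held by a proper carrier with index in $S$.}
\end{equation}
We fix $\sigma(F)$ and $S$ as functions of $F$ alone.

\begin{lemma}\label{lem:count}
Fix $F$ and a number $c$, and choose $\pi$ uniformly at random. The probability that Phases 2 and 3 of $\sigma(F)$ can be executed from $F$ with at most $c$ links is at most $2^{O(K+c)}/|S|!$.
\end{lemma}

\begin{proof}
Condition on the values of $\pi$ outside $S$. All $|S|!$ key orders of the passengers with index in $S$ remain equally likely. Call these passengers \emph{special}. By~\eqref{eq:S}, the conditioning determines the position, in the list of clumps, of every clump that contains a special passenger.

Given an execution with at most $c$ links, we describe the key order of the special passengers in three parts.
\begin{itemize}
\item The links of Phase 2, as links on the list of clumps. This takes $O(K)$ bits. Together with $F$, it determines the order in which the special passengers occur in the preorder of $F'$.
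\item The unlabeled shape of $F'$, with $s$ and the set of special passengers marked. This takes $O(K)$ bits. By the first part, we now know which marked node is which passenger.
\item The links of each \emph{delete-min} in Phase 3. This takes $O(K+c)$ bits. It lets us replay Phase 3 on the unlabeled forest and see the order in which the marked nodes are deleted.
\end{itemize}
So at most $2^{O(K+c)}$ key orders admit such an execution.
\end{proof}

Take $c=\varepsilon K\lg K$ for a small constant $\varepsilon>0$. Since $|S|\ge K/6$, the probabilities in Lemma~\ref{lem:count} sum to less than one over all $2^{O(K)}$ trees $F$, for large $K$. Fix a $\pi$ for which none of these events occurs. Whatever tree $F$ an algorithm builds, it then needs more than $c$ links on $\sigma(F)$. For an online algorithm the distribution of $F$ is the same on both sequences, so its two expected costs sum to at least $c$. With Lemma~\ref{lem:easy}, this proves Theorem~\ref{thm:nobest}.

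\section{A few key decreases suffice}\label{sec:few}

In this section we prove Theorem~\ref{thm:lower}. A stable heap cannot repair a bad symmetric order, so we can make it pay for the same mistake many times.

\begin{lemma}\label{lem:round}
Suppose that a stable execution, starting from a single tree, does $K$ consecutive delete-min operations with at most $c$ links. Number the $K$ deleted items in symmetric order. Then their order of deletion belongs to a set of $2^{O(K+c)}$ permutations that depends only on $K$ and $c$.
\end{lemma}

\begin{proof}
Restrict the tournament to the $K$ items. Its initial shape takes $O(K)$ bits. Deleting a leaf of depth $p\ge1$ leaves $p$ subtrees, and at least $p-1$ links are needed to reunite them. The path to the leaf and the new arrangement of the subtrees take $O(p)$ bits.
\end{proof}

Let $K=\lfloor d/3\rfloor$ and $L=\lceil m/K\rceil$. In the sequences of Section~\ref{sec:nobest}, replace each $y_i$ by a \emph{run} of passengers $y_{i,1},\dots,y_{i,L}$, where $y_{i,j}$ has key $\pi(i)+jK$. Phase 3 now deletes $s$, then the carriers, and then the passengers in $L$ \emph{rounds}. Round $j$ deletes the $K$ items $y_{i,j}$.

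\subparagraph*{The offline cost.}
After deleting $z$, link each run into a path, link this path below its proper carrier, and link the remaining roots in any way. Do no links in Phase 2. After $s$ is deleted, the root list consists of $K$ paths and $2K$ single nodes, with keys decreasing from left to right. Link these roots into a chain, each a child of the next smaller one. The single nodes are then deleted without links.

Let $h_1<\dots<h_K$ be the heads of the paths and $n_1<\dots<n_K$ their successors on the paths. When $h_1$ is deleted, link $n_1$ below $h_2$. When $h_i$ is deleted for $i\ge2$, the roots are $h_{i+1}$ (if $i<K$), $n_i$ and $n_1$, in this order. Link $n_i$ below $n_1$, and $n_1$ below $h_{i+1}$. In the end $n_1$ is the root, and deleting it exposes $n_K,\dots,n_2$ and its own successor. Link $n_K,\dots,n_2$ into a chain and continue in the same way. Each round takes $O(K)$ links, so $\OPT=O(KL)=O(m)$ for both sequences.

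\subparagraph*{The online cost.}
Define holders, clumps and misplaced passengers as before. Let $f_j(i)$ be the holder of $y_{i,j}$. Since subtrees are intervals, the clumps form a noncrossing partition of the insertion order. Restrict this partition to $s$, the carriers and the passengers of round $j$. The result is a noncrossing partition of $4K+1$ points, and it determines $f_j$. So $f_j$ belongs to a fixed family of at most $4^{4K+1}$ functions, whatever the value of $L$.

Fix a function $f$ in this family, and one of the two sequences for which $f$ misplaces at least $K/4$ passengers. As before, fix a set $S$ of at least $K/12$ indices satisfying~\eqref{eq:S}. After Phase 2, the symmetric order lists the clump of $s$ and then the other clumps in the order of their cuts, each in insertion order. So in a round with $f_j=f$, the symmetric order of the $K$ passengers is determined by $f$ and $\pi$. The relative order of those with index in $S$ is determined by $f$ and the values of $\pi$ outside $S$.

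Condition on these values. The special passengers occupy one of at most $2^K$ subsets of the $K$ positions. By Lemma~\ref{lem:round}, at most $2^{O(K+c)}$ of their $|S|!$ key orders allow the round to be done with at most $c$ links. A union bound over $f$ and the two sequences gives a $\pi$ for which every round with at least $K/4$ misplaced passengers needs $\Omega(K\lg K)$ links.

For any tree at the end of Phase 1, one of the two sequences misplaces at least half of the $KL$ passengers. At least $L/3$ of its rounds then have at least $K/4$ misplaced passengers. Hence the expected costs of an online stable algorithm on the two sequences sum to $\Omega(LK\lg K)=\Omega(m\lg d)$. This proves Theorem~\ref{thm:lower}.

\section{Efficiency of the smooth heap}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Fix $\sigma$ and an optimal stable execution of it, the \emph{competitor}. We regard each item as being in a heap of its own until it is inserted, so that an insertion is a meld. An item is \emph{live} until it is deleted and \emph{dead} afterwards.

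We divide the items into $O(d+1)$ blocks that neither execution ever breaks up. A potential argument shows that the blocks interact little. We then turn the work of the smooth heap on each block into a run in sorting mode, and the work of the competitor on that block into a BST execution for the same permutation.

\subsection{Blocks}

If cuts moved nothing and dead items kept their places, the items of a heap would be ordered by catenation alone. This defines a \emph{base order} on all items, with the final heaps listed in any order. The live and dead items of each heap always form an interval of the base order.

In each of the two executions, give every heap a \emph{word} that lists its live and dead items. A meld catenates two words. A cut moves to the right end the factor that extends from the first to the last item of the cut subtree. Nothing else changes a word, so its live items are in symmetric order.

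A \emph{gap} is a pair $(u,v)$ of items such that $v$ follows $u$ immediately in base order. For each \emph{decrease-key}, mark the two gaps at the ends of the base interval of its heap. Also mark, in each execution, the two pairs of consecutive letters at the ends of the moved factor, if they are gaps. The marks divide the base order into $D\le6d+1$ intervals, the \emph{blocks}. A \emph{part} of a block is the set of its live and dead items in one heap.

\begin{lemma}\label{lem:blocks}
In both executions, every part is a factor of the word of its heap, in base order, and a cut moves either all of a part or none of it. If the word has a letter to the left (right) of the part, then the part contains the first (last) item of its block.
\end{lemma}

\begin{proof}
Let $(u,v)$ be an unmarked gap. While $u$ and $v$ are in different heaps, neither heap undergoes a \emph{decrease-key}, so $u$ stays last in its word and $v$ stays first in its word. The meld that unites them makes them consecutive. After this no moved factor ends between them. All the claims follow.
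\end{proof}

For a block $B$, a \emph{$B$-link} is a link of two trees that both contain items of $B$. Equivalently, the last item of the left tree and the first item of the right tree are both in $B$. So a link is a $B$-link for at most one $B$. By Lemma~\ref{lem:blocks}, no cut undoes a $B$-link.

\subsection{Blocks interact little}\label{sec:potential}

\begin{lemma}\label{lem:potential}
Fix a set $R$ of $D$ items, and call a node \emph{loaded} if its subtree contains an item of $R$. In the smooth heap, the number of loaded children of the deleted root, summed over all delete-min operations, is $O(m\lg(D+1))$.
\end{lemma}

\begin{proof}
The \emph{weight} of a node is the number of items of $R$ in its subtree. For each node and each of its two sides, list the loaded children on that side in the order in which they were linked, earliest first. Let their weights be $s_1,\dots,s_k$, and put $M_i=s_1+\dots+s_i$. This side has potential $\sum_{i<k}\lg M_i$. The total potential starts at zero and is never negative.

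A cut does not increase the potential. A link increases it only if the loser is loaded and the winner already has a loaded child on that side. The increase is then $\lg M_k\le\lg D$. So every operation other than \emph{delete-min} adds at most $\lg D$.

Consider a \emph{delete-min}, and take all weights just before it. Each child $v$ of the deleted root wins at most one link on each side. Such a link adds nothing unless $v$ is loaded, and then adds at most the logarithm of the weight of $v$. If it adds anything, the subtree of the loser contains the next loaded child $v'$ on that side. Charge the link to the pair $\{v,v'\}$. No pair is charged twice, since $v$ and $v'$ cannot each become an ancestor of the other.

At most one pair has members on different sides of the deleted root, and it contributes at most $\lg D$. Now take one side, with the notation above and $k\ge1$. The deletion releases $\sum_{i<k}\lg M_i\ge\sum_{i=2}^k\lg M_i-\lg D$. The net decrease for this side is therefore at least
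\[
\sum_{i=2}^k\lg\frac{M_i}{\max(s_{i-1},s_i)}-\lg D .
\]
Every term of the sum is nonnegative. A term is at least one unless $M_i>2M_{i-2}$, where $M_0=0$, and this happens for at most $2\lg D+2$ indices. So the potential drops by at least the number of loaded children minus $O(\lg(D+1))$. Summing over the operations proves the lemma.
\end{proof}

Say that a \emph{delete-min} of the smooth heap \emph{meets} a block if the block contains the first or the last item of the subtree of some child of the deleted root.

\begin{lemma}\label{lem:meet}
The total number of meetings between delete-min operations and blocks is $O(m\lg(d+2))$. So is the number of links of the smooth heap that are not $B$-links for any $B$.
\end{lemma}

\begin{proof}
Let $R$ contain, from each block, an item that stays live longest. Suppose that a \emph{delete-min} meets $B$, and that $B$ contains neither the first nor the last item remaining in the heap. By Lemma~\ref{lem:blocks} all of $B$ is in this heap. Since $B$ has a live item, its item of $R$ is live and lies in the subtree of some child. This subtree begins or ends with an item of $B$, for otherwise $B$ would not be met. Thus the number of blocks met is at most two plus twice the number of loaded children, and Lemma~\ref{lem:potential} gives the first claim.

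Each link of a \emph{delete-min} closes one of the boundaries between the subtrees of consecutive children. If it is not a $B$-link for any $B$, the block just left of this boundary is met and has no live item further right in the heap. Different such links give different blocks. There are at most $m$ links outside delete-min operations.
\end{proof}

\subsection{The history of a block}\label{sec:history}

A \emph{history} consists of a linearly ordered set of nodes, without keys, and a sequence of steps. The nodes are partitioned into intervals called \emph{segments}. Each segment carries one tree, possibly empty, on its undeleted nodes. Initially each node is a segment. There are two kinds of steps.
\begin{itemize}
\item A \emph{join} unites two adjacent segments. If both trees are nonempty, it combines them by a stable link with a specified winner.
\item A \emph{removal} deletes the root of a tree and combines its children into one tree by stable links. Each child wins at most one left and one right link.
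\end{itemize}

Fix a block $B$. We extract a history from the execution of the smooth heap. Items outside $B$ influence how $B$ is linked, so a few of them must be kept.

A \emph{visit} is a maximal period during which an item $o\notin B$ has a descendant in $B$. It begins when $o$ wins a link. It ends when $o$ is deleted, or when a cut takes its descendants in $B$ away. A visit is \emph{active} if $o$ wins a $B$-link during it. For each active visit we create a node, a \emph{visitor}, that stands for $o$ during the visit. It is a left or a right visitor according to the side of the part of $B$ on which $o$ lies.

\begin{lemma}\label{lem:visitors}
The number of visitors, over all blocks, is $O(m\lg(d+2))$.
\end{lemma}

\begin{proof}
We count the $B$-links won by items $o\notin B$. Over all blocks, at most $m$ of them occur outside delete-min operations. Consider one in a \emph{delete-min}. The items of $B$ lie on one side of $o$, and $o$ wins only one link on that side. So $o$ had a descendant in $B$ before the operation. Among the children whose subtrees contain items of $B$, only the first and the last can be outside $B$. Hence the operation has at most two such links for $B$, and it has one only if it meets $B$. Now apply Lemma~\ref{lem:meet}.
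\end{proof}

Order the nodes as follows: the left visitors in reverse order of the start of their visits, then the items of $B$ in base order, then the right visitors in order of the start of their visits.

\begin{lemma}\label{lem:history}
There is a history $H_B$ on these nodes with at least as many links as the smooth heap has $B$-links. Its segments, restricted to $B$, evolve as the parts of $B$ do, and it removes the items of $B$ when $\sigma$ deletes them. Each visitor is joined, as a one-node segment, to a segment containing items of $B$. A visitor being removed is the outermost undeleted visitor on its side of its segment.
\end{lemma}

\begin{proof}
\emph{Project} a tree of the smooth heap by keeping its items of $B$ and its current visitors, and making each a child of its nearest kept ancestor. During an inactive visit an item has just one child with descendants in $B$, since acquiring a second would be a $B$-link. So the projection of a tree is a single tree, or is empty. We follow the projections through the execution.

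A $B$-link is won by a kept node, and projects to a stable link of two projected roots. A link that starts an active visit projects to a stable link won by a new one-node visitor. By Lemma~\ref{lem:blocks}, a left visitor can arise only at the part containing the first item of $B$, so it is adjacent to the segment of that part. The same holds on the right. No other link changes a projection.

Accordingly, when a meld unites two parts of $B$ we join their segments. When an active visit starts we join the visitor, except in the case treated next.

Suppose that a kept root $x$ is deleted. The links that follow project to links on the projected children of $x$ and on some new visitors at the two ends. Each of these nodes wins at most one link on each side. We first join the new visitors to the segment, innermost first, letting $x$ win. We then do one removal with the projected links. If the deleted root is not kept, at most one of its children has descendants in $B$, and the operation causes only joins of visitors.

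Finally, consider a cut. If the cut subtree contains no item of $B$, no projection changes. Otherwise it contains all the live items of the part. The visitors that are proper ancestors of the cut node then form a path at the top of the projection, each with one child. We remove them from the top down, with no links.

For the last claim, the subtree of a visitor contains an item of $B$, and hence all undeleted visitors in between. So an outer visitor is an ancestor of the inner ones on its side, and is removed before them.
\end{proof}

\subsection{From a history to a permutation}\label{sec:embed}

Steps on disjoint segments commute. We may therefore reorder a history in \emph{postorder}: a segment is produced by first producing its left half, then its right half, then joining them, and then doing the removals that precede its next join. The final segments are produced from left to right.

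We now pad the nodes with \emph{guards} and assign keys. Each step puts new guards around its segment, outside the guards of all earlier steps on that segment. Each step also receives a range of keys, above the ranges of all earlier steps.
\begin{itemize}
\item A removal of $x$ from a segment $P$ has the layout $l\,P\,r$ and assigns keys $l<r<x$.
\item A join of $P$ and $Q$ has the layout $l'\,l\,P\,g\,Q\,r$ and assigns keys $g<l<l'<r$.
\end{itemize}
Each final segment gets one more guard on each side. These guards receive the next keys, from left to right. The nodes that are never removed receive the largest keys, in preorder of the final forest. Call the resulting list of keys $\pi(H)$. Its length is linear in the number of nodes of $H$.

Every link of $H$ is won by the node of smaller key: either the winner is removed while the loser is still present, or the link belongs to the final forest. The links of a removal form a binary tree that is in symmetric order and heap-ordered. Since such a tree is unique, each removal treapifies.

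\begin{lemma}\label{lem:embed}
A history $H$ has at most $\Sort(\pi(H))$ links.
\end{lemma}

\begin{proof}
Run the smooth heap in sorting mode on $\pi(H)$. We show by induction that once the keys of the first $j$ steps have been deleted, all links of these steps have been done, and each tree of $H$ after step $j$ is a full subtree of the heap.

Until its next step, a tree of $H$ lies directly between two live guards that are smaller than all its nodes. Whenever its root is in a list being treapified, the two neighboring subtrees contain these guards, so the root wins no link. Such a tree therefore stays intact. This gives the case $j=0$, and handles the trees not involved in a step.

Consider a removal of $x$. While $l$ and $r$ are being deleted, $x$ may acquire new children, but only as outermost children. When $x$ is deleted, its children in $H$ thus form a sublist of the root list. The two neighbors of this sublist contain the next guards of the segment. So the sublist is treapified on its own, exactly as in $H$.

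Consider a join. From the deletion of $g$ on, the union of the two trees always lies directly between two live guards smaller than all its nodes. So neither of the two roots can win a link except with the other, and they are linked as soon as they are in the same root list. If one tree is empty there is nothing more to prove. Otherwise we show that they are linked at the latest when $r$ is deleted.

Suppose they are not linked when $g$ is deleted. The parent of each then lies outside the union, and its subtree contains $l$ or $r$. The three smallest keys are now $l<l'<r$, so this parent is $l$, $l'$ or $r$. It is not $l'$, since the subtree of $l'$ would then contain $l$. If the two roots have the same parent, they are linked when it is deleted. Otherwise the left root is a child of $l$ and the right root is a child of $r$. When $l$ is deleted, the left root has the neighbors $l'$ and $r$ in the root list, and loses to the larger one, $r$. Both roots are now children of $r$, and they are linked when $r$ is deleted.
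\end{proof}

\subsection{From the competitor to a search tree}

Let $N_B$ be the length of $\pi(H_B)$, and let $T_B$ be the number of $B$-links of the competitor.

\begin{lemma}\label{lem:bst}
$\BST(\pi(H_B))=O(N_B+T_B)$.
\end{lemma}

\begin{proof}
We use a binary tree whose leaves are the $N_B$ positions. This is a BST with $N_B-1$ extra keys that are never accessed. Discarding such keys does not increase the optimal cost by more than a constant factor: in the geometric view of~\cite{DHIKP}, merge each extra column with a neighboring one. A \emph{stack} is a path with subtrees hanging from one side. If it hangs at constant depth, a subtree can be pushed or popped at cost $O(1)$.

\emph{Moving between segments.} We follow the steps of $H_B$ in postorder. The current segment, with its used guards, is one subtree. It lies between a left stack and a right stack, and all three hang at constant depth. Initially all positions are on the right stack. To begin a one-node segment, we push the current segment onto the left stack, and transfer positions from the right stack to the left stack until we reach the node. When a step is due, its guards, and for a join its left segment, are among the top $O(1)$ entries of the stacks. So reaching the segments and accessing the guards of the steps costs $O(N_B)$ in all.

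\emph{Inside a segment.} We arrange the unaccessed nodes of a segment as a stack of left visitors, a \emph{core} holding the live items of $B$, and a stack of right visitors. The outermost visitors are on top. The accessed positions between two consecutive unaccessed nodes are kept in one subtree, which hangs next to the lowest common ancestor of these two nodes. The accessed positions at either end hang next to the root of the segment. These subtrees are only ever moved or combined, never opened, so they increase costs by a constant factor. By Lemma~\ref{lem:history}, joining or removing a visitor is a stack operation.

It remains to maintain the core. When two parts are united, we put their cores below a new node, at cost $O(1)$. At each \emph{delete-min} of $\sigma$ on the heap of the part, we access the deleted item if it is in $B$. We then give the core the shape of the competitor's tournament after the operation, restricted to $B$. These updates are done in their original order for each part, while its segment is the current one.

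Consider one update. Call an internal node of the core \emph{surviving} if it stands for a $B$-link of the competitor that is still present after the operation. Cuts do not undo $B$-links or change the restricted tournaments below them, and a deletion destroys only a path from the root of a tournament. So the internal nodes that do not survive form a connected set at the top of the core, and this set contains all ancestors of the deleted item. Only this set needs to be rearranged. The core loses at most one leaf, and only if the deleted item is in $B$. Hence the size of the set is at most the number of new internal nodes, plus one if the deleted item is in $B$. Each new internal node is a $B$-link of the competitor that enters a core for the first time. The updates therefore cost $O(T_B+|B|)$ in all.

\emph{The end.} The guards of the final segments are accessed from left to right at cost $O(N_B)$. For the remaining nodes, rebuild the tree at cost $O(N_B)$, with the tournaments of the final forest of $H_B$ on the right stack. Repeatedly pop a tournament, access the root of its heap-ordered tree, and push back the tournaments of the children of that root. This accesses the nodes in preorder, at cost $O(1)$ per node.
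\end{proof}

We can now finish the proof of Theorem~\ref{thm:upper}. By Lemma~\ref{lem:visitors}, $N=\sum_BN_B=O(m\lg(d+2))$. Also $\sum_BT_B\le\OPT(\sigma)$. By Lemmas~\ref{lem:meet}, \ref{lem:history} and~\ref{lem:embed}, inequality~\eqref{eq:rho}, and Lemma~\ref{lem:bst}, the cost of the smooth heap is at most
\begin{align*}
O(m\lg(d+2))+\sum_B\Sort(\pi(H_B))
&\le O(m\lg(d+2))+\rho(N)\sum_BO(N_B+T_B)\\
&=O\bigl(\rho(N)\,(\OPT(\sigma)+m\lg(d+2))\bigr).
\end{align*}
Since $d\le m$, we have $\rho(N)=O(\lg\lg m)$, and the theorem follows. The competitive ratios in Figure~\ref{fig:summary} follow because $\OPT(\sigma)\ge m$.

\section{One-sided links can beat all stable heaps}

In this section we prove Theorem~\ref{thm:onesided}. One-sided links disturb the order of the items, and an algorithm can use this to move them into a better order.

Let $L=K^2$ and $n=KL$. The input consists of $K$ consecutive runs of length $L$. The $j$th key of the $i$th run is $\pi(i)+jK$. As in Section~\ref{sec:few}, the deletions form $L$ rounds, each taking one item from every run. By Lemma~\ref{lem:round} we can choose $\pi$ so that in a stable execution every round after the first needs $\Omega(K\lg K)$ links. The total is $\Omega(n\lg n)$.

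The one-sided algorithm begins by linking each run into a path. In a given round, let $h_1<\dots<h_K$ be the heads of the paths and $n_1<\dots<n_K$ their successors. Say that the round starts in \emph{state $j$} if $h_1$ is the root, all other paths hang directly from it, and its list of children ends with
\[
h_j,\ h_{j-1},\ \dots,\ h_2,\ n_1 .
\]
Letting $h_1$ win links with all the other heads gives state $1$.

\begin{lemma}
A round that starts in state $j<K$ can be done with $O(K^2)$ links so that the next round starts in state $j+1$.
\end{lemma}

\begin{proof}
Delete $h_1$. For $i=2,\dots,j$, the root list ends with $h_i,n_1$. Let $h_i$ win a link with $n_1$ and then with each root on its left. When $h_i$ is deleted, these roots reappear in their old order, followed by $n_1,n_i$. Link $n_i$ below $n_1$. At the end of this loop the children of $n_1$ are $n_j,\dots,n_2$ and its own successor.

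Let $h_{j+1}$ win links with all other roots, and delete it. The roots between $n_1$ and $n_{j+1}$ are now all heads of the current round. As soon as $n_1$ and $n_{j+1}$ are adjacent, we link them. Until then, let $x$ be the next head to be deleted. If $x$ is not between them, it wins links with all roots on its left and then with all roots on its right. After $x$ is deleted, the set of roots between the two is unchanged. If $x$ is between them, it wins links with the other roots between them, then with $n_1$, then with $n_{j+1}$, and then with the rest. After $x$ is deleted, the two are adjacent.

So $n_{j+1}$ becomes the leftmost child of $n_1$ during the round. Each remaining head wins links with all other roots and is deleted. Finally $n_1$ wins links with all other roots, which gives state $j+1$. There are never more than $K$ roots, so each deletion takes fewer than $K$ links.
\end{proof}

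\begin{lemma}
A round that starts in state $K\ge3$ can be done with $O(K)$ links so that the next round, if any, starts in state $K$.
\end{lemma}

\begin{proof}
Deleting $h_1$ leaves the roots $h_K,\dots,h_2,n_1$. Link $h_{i+1}$ below $h_i$ for $i=K-1,\dots,2$, and link $n_1$ below $h_2$. Deleting $h_2$ leaves $n_1,h_3,n_2$. Let $h_3$ win a link with $n_1$ and then with $n_2$. For $3\le i<K$, deleting $h_i$ leaves $n_{i-1},n_1,h_{i+1},n_i$. Link $n_{i-1}$ below $n_1$, and let $h_{i+1}$ win a link with $n_1$ and then with $n_i$. Deleting $h_K$ leaves $n_{K-1},n_1,n_K$. Link $n_{K-1}$ and then $n_K$ below $n_1$. This is state $K$. In the last round there are no successors, and only the first $K-2$ links are needed.
\end{proof}

The first $K-1$ rounds cost $O(K^3)$, and the others cost $O(KL)$. Both are $O(n)$, which proves Theorem~\ref{thm:onesided}.

\section{Remarks}

The sequences of Theorems~\ref{thm:nobest} and~\ref{thm:lower} arise in Dijkstra's algorithm on a sparse directed graph. Add a constant to all keys to make them positive. Give the source an arc to every item, and give $z$ an arc to every carrier, listed in the order of Phase 2. Thus no online linking algorithm is instance-optimal even for computing shortest paths.

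Our lower bounds concern heaps that link adjacent roots and cut only when a key decreases. They do not apply to Fibonacci heaps, which link roots by rank. Nor do they apply to the buffered \emph{decrease-key} of~\cite{HKST}, which sorts the nodes it has cut.

Three questions remain. The first is whether the factor $\lg\lg m$ in Theorem~\ref{thm:upper} can be removed. Removing it from the term $m\lg(d+2)$ alone would already show that the smooth heap has the best possible competitive ratio among online stable heaps for all $d\ge\lg m$. The second is whether the pairing heap or the slim heap can itself beat all stable heaps in sorting mode, as the algorithm of Theorem~\ref{thm:onesided} does. The third is to find instance-specific lower bounds for one-sided links. By Theorem~\ref{thm:onesided}, these cannot simply be inherited from stable heaps.

\end{document}
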